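```latex
\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dv}{div}

\title{Intermediate modular curves with infinitely many quintic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the intermediate modular curves $X_\Delta(N)$ that have infinitely many points of degree $5$ over $\Q$. They are the curves of genus at most $6$ and three further curves, of levels $40$, $44$ and $125$. This extends the classification of Derickx and Orli\'c in degree $4$ and answers a question raised in their paper.
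\end{abstract}
\maketitle

\section{Introduction}

For a smooth projective curve $C/\Q$, the density degree set $\delta(C)$ consists of the integers $d$ such that $C$ has infinitely many closed points of degree $d$. By Faltings' theorem, $1\in\delta(C)$ forces $C$ to be $\PP^1$ or an elliptic curve of positive rank. Morphisms to such curves are the obvious source of points of larger degree, but Debarre and Fahlaoui \cite{DF} showed that there are others.

We study this set for the modular curves $X_\Delta(N)$ attached to the groups
\[\Gamma_\Delta(N)=\left\{\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\Gamma_0(N):(a\bmod N)\in\Delta\right\},\qquad\{\pm1\}\subseteq\Delta\subseteq(\Z/N\Z)^\times.\]
The extreme choices of $\Delta$ give $X_1(N)$ and $X_0(N)$, and the remaining curves are called intermediate. Derickx and van Hoeij \cite{DvH} found the curves $X_1(N)$ with infinitely many quintic points, and Derickx and Sutherland \cite{DS} did the same for $X_1(M,N)$. Derickx, Hwang, Jeon and Orli\'c \cite{DHJO} treated $X_0(N)$ for all but $30$ levels.

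For intermediate curves, degree $2$ was settled by Jeon, Kim and Schweizer \cite{JKS}, degree $3$ by Dalal \cite{Dalal}, and degree $4$ by Derickx and Orli\'c \cite{DO}. With Orli\'c's work on gonality \cite{Orlic}, their results can be summarized as follows. The index of $\Delta$ always means its index in $(\Z/N\Z)^\times$.

\begin{thm}[\cite{JKS,Dalal}, {\cite[Theorem 1.6]{DO}}]\label{quartic}
An intermediate curve $X_\Delta(N)$ has infinitely many points of degree at most $4$ if and only if its $\Q$-gonality is at most $4$, or $N\in\{53,61,65,89,101\}$ and $\Delta$ has index $2$.
\end{thm}

Derickx and Orli\'c ask for the classification in degree $5$ and point out several obstacles \cite[Section 1]{DO}. When the gonality is at most $4$, it does not decide whether a function of degree $5$ exists. The theorems of Kadets and Vogt \cite{KV} concern only $\min\delta(C)$, and even when they apply one still has to exclude Debarre--Fahlaoui curves. Our main result answers their question completely.

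\begin{thm}\label{main}
Let $\{\pm1\}\subsetneq\Delta\subsetneq(\Z/N\Z)^\times$. The following are equivalent.
\begin{enumerate}
\item $X_\Delta(N)$ has infinitely many quintic points over $\Q$.
\item There is a morphism $X_\Delta(N)\to\PP^1$ of degree $5$ over $\Q$.
\item $X_\Delta(N)$ has genus at most $6$, or $(N,\Delta)$ is one of
\[(40,\{\pm1,\pm7,\pm9,\pm17\}),\quad(44,\{\pm1,\pm5,\pm7,\pm9,\pm19\}),\quad(125,\langle-1,4\rangle).\]
\end{enumerate}
Explicitly, these are the intermediate curves of level
\[N\in\{13,15,16,17,19,20,21,24,25,26,27,28,30,31,32\}\]
and the curves in the following table, in which $g$ is the genus.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$N$&$\Delta$&$g$&$N$&$\Delta$&$g$\\\hline
$29$&$\langle-1,4\rangle$&$4$&$40$&$\{\pm1,\pm7,\pm9,\pm17\}$&$7$\\
$33$&$\langle-1,2\rangle$&$5$&$41$&$\langle-1,2\rangle$&$5$\\
$34$&$\langle-1,9\rangle$&$5$&$44$&$\langle-1,5\rangle$&$8$\\
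$35$&$\langle-1,4\rangle$&$5$&$45$&$\langle-1,4\rangle$&$5$\\
$36$&$\langle-1,11\rangle$&$3$&$48$&$\{\pm1,\pm11,\pm13,\pm23\}$&$5$\\
$37$&$\langle-1,4\rangle$&$4$&$49$&$\langle-1,6\rangle$&$3$\\
$37$&$\langle-1,8\rangle$&$4$&$50$&$\langle-1,9\rangle$&$4$\\
$39$&$\langle-1,4\rangle$&$5$&$64$&$\langle-1,9\rangle$&$5$\\
$40$&$\{\pm1,\pm9,\pm11,\pm19\}$&$5$&$125$&$\langle-1,4\rangle$&$16$\\\hline
\end{tabular}
\end{center}
\end{thm}

Comparing this with Theorem \ref{quartic} gives the next statement.

\begin{cor}
Exactly four intermediate curves have $\min\delta(X_\Delta(N))=5$: the two curves of level $31$, and the curves of levels $44$ and $125$ for which $\Delta$ has index $2$.
\end{cor}

The proof is arranged as follows.
\begin{itemize}
\item Section \ref{prelim} recalls known results and sets up our tools.
\item Section \ref{positive} constructs functions of degree $5$.
\item Section \ref{negative} shows that the remaining tetragonal curves have no such function.
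\item Section \ref{translates} shows that abelian varieties of positive rank contribute no further curves. The main tool is a bound for the fixed points of Fricke involutions.
\item Section \ref{proof} deduces Theorem \ref{main}.
\end{itemize}

We do not settle degree $6$. To our knowledge, the intermediate curves of $\Q$-gonality $6$ have been classified only for $N\le40$ \cite{Orlic}. New families of divisors also appear. For example, for the genus $8$ curves $\varphi:X\to E$ of Proposition \ref{index2}, Riemann--Roch shows that all the degree $6$ classes in $K_X-\varphi^*\Pic^2(E)$ are effective.

Several results that we quote rest on machine computations, and we use some newform data from \cite{LMFDB}. The new computations in this paper can be checked by hand.

\section{Preliminaries}\label{prelim}

Throughout, $X=X_\Delta(N)$ is an intermediate curve of genus $g$, $Y=X_0(N)$, and $\pi:X\to Y$ is the projection. Rational means defined over $\Q$, and a \emph{degree $5$ function} is a degree $5$ morphism to $\PP^1$ over $\Q$. Such a function exists if and only if there is a base point free rational divisor of degree $5$.

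The two usual $\Q$-models of $X$ are isomorphic over $\Q$. We use the one whose function field consists of the functions with rational $q$-expansion. Then the cusps above $\infty$ are rational and the cusps above $0$ are not. When $\Delta$ has index $2$, we write $\chi$ for the character with kernel $\Delta$ and $\sigma$ for the involution of $X$ over $Y$.

\begin{thm}[{\cite[Theorem 4.2]{BELOV}}]\label{belov}
A curve $C/\Q$ has infinitely many quintic points if and only if it has a degree $5$ function, or there are a quintic point $D$ and a positive rank abelian subvariety $A\subseteq J(C)$ such that all classes in $[D]+A$ are effective.
\end{thm}

\begin{thm}[\cite{JK}, {\cite[Theorems 1.1--1.5]{Orlic}}]\label{gonality}
The only hyperelliptic intermediate curve is $X_{\{\pm1,\pm8\}}(21)$, of genus $3$, and no intermediate curve of genus at least $5$ is trigonal over $\C$. The curves of $\Q$-gonality $5$ are the two curves of genus $6$, which have level $31$, and the index $2$ curves of levels $44$ and $125$. For $g\ge7$, being tetragonal over $\C$ is equivalent to being tetragonal over $\Q$, and it happens exactly in the following cases.
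\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$N$&$\Delta$&$g$&$N$&$\Delta$&$g$\\\hline
$35$&$\{\pm1,\pm6,\pm8,\pm13\}$&$7$&$48$&$\{\pm1,\pm7,\pm17,\pm23\}$&$7$\\
$36$&$\{\pm1,\pm17\}$&$7$&$48$&$\{\pm1,\pm5,\pm19,\pm23\}$&$7$\\
$39$&$\{\pm1,\pm5,\pm8,\pm14\}$&$9$&$55$&$\langle-1,4\rangle$&$9$\\
$40$&$\{\pm1,\pm7,\pm9,\pm17\}$&$7$&$75$&$\langle-1,4\rangle$&$9$\\
$40$&$\{\pm1,\pm3,\pm9,\pm13\}$&$7$&&&\\\hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{cubic}}]\label{rank}
The group $J_1(N)(\Q)$ is finite if and only if $N$ lies in
\begin{align*}
S=\{&1\text{--}36,\,38\text{--}42,\,44\text{--}52,\,54,55,56,59,60,62,64,66,\,68\text{--}72,\,75,76,78,\\
&81,84,87,90,94,96,98,100,108,110,119,120,132,140,150,168,180\}.
\end{align*}
\end{thm}

A finite Mordell--Weil group injects into the reduction at any odd unramified prime of good reduction. We will use this at primes above $7$.

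We also use the base point free pencil trick: if $s_0,s_1\in H^0(D)$ have no common zero, then the kernel of $\langle s_0,s_1\rangle\otimes H^0(G)\to H^0(G+D)$ is $H^0(G-D)$. If $D$ and $G$ are fibres of functions of degrees $5$ and $4$, this gives $\ell(G+D)\ge4$, that is,
\begin{equation}\label{trick}
\ell(K_X-G-D)\ge g-6.
\end{equation}

The next lemma will be applied over $\PP^1$ and over elliptic curves. Let $\varphi:C\to C'$ be a Galois cover over $\overline\Q$ with group $H$. Let $V$ be a rank $2$ bundle on $C'$ and $u:\varphi^*V\to\OO(D)$ a surjection, where $\deg D=5$. For $\alpha,\beta\in H$ put
\[[\alpha,\beta]=\alpha^*u\wedge\beta^*u\in H^0\bigl(\OO(\alpha^*D+\beta^*D)\otimes\varphi^*(\det V)^{-1}\bigr).\]

\begin{lem}\label{bracket}
\begin{enumerate}
\item If $\nu\in H$ is an involution, then $[1,\nu]\ne0$. Its divisor $Z_\nu$ is $\nu$-invariant, has degree $10-\#H\cdot\deg V$, and has odd multiplicity at every fixed point of $\nu$.
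\item If $H=\langle\nu,\nu'\rangle\cong(\Z/2\Z)^2$, then $[1,\nu][\nu',\nu\nu']$ and $[1,\nu'][\nu,\nu\nu']$ are sections of the same line bundle, with divisors $Z_\nu+\nu'Z_\nu$ and $Z_{\nu'}+\nu Z_{\nu'}$. Their ratio is a function on $C'$, and their difference vanishes on $\Fix(\nu\nu')$.
\end{enumerate}
\end{lem}

\begin{proof}
The surjection defines a map $\psi:C\to\PP(V)$ with $\psi^*\OO(1)=\OO(D)$, and $[1,\nu]$ vanishes where $\psi=\psi\circ\nu$. Since $\deg D$ is odd, $\psi$ does not factor through $C/\nu$, so $[1,\nu]\ne0$. We have $\nu^*[1,\nu]=-[1,\nu]$. Near a fixed point $\psi$ is given by a regular function $s$, and $[1,\nu]$ is a unit times the anti-invariant function $s-s\circ\nu$. This proves (1). The ratio in (2) is a cross-ratio, so it is invariant under double transpositions. By the Pl\"ucker relation, the difference is $-[1,\nu\nu'][\nu,\nu']$.
\end{proof}

Finally, we need coordinates on the hyperelliptic curves $X_0(40)$ and $X_0(48)$. Write $\eta_m=\eta(m\tau)$ and let $c_d$ be the cusp $1/d$. Characters and divisors of eta quotients are computed with the standard formulas \cite{Ligozat}. In particular, $\eta_m$ contributes $N\gcd(d,m)^2/(24m\gcd(d^2,N))$ to the order at $c_d$. We write $\infty_\pm$ for the points with $x=\infty$ and $y/x^4=\pm1$.

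\begin{lem}\label{models}
\begin{enumerate}
\item $X_0(40)$ is the curve $y^2=x^8+8x^6-2x^4+8x^2+1$, and $c_{40},c_4,c_8,c_{20},c_1,c_{10},c_2,c_5$ are, in this order,
\[\infty_+,\ \infty_-,\ (0,-1),\ (0,1),\ (1,4),\ (1,-4),\ (-1,4),\ (-1,-4).\]
\item $X_0(48)$ is the curve $y^2=x^8+14x^4+1$, and $c_{48},c_8,c_{16},c_{24},c_1,c_6,c_2,c_3$ are given by the same list. The cusps $\pm1/4$ and $\pm1/12$ are the four points with $x^2=-1$.
\end{enumerate}
In both cases $x=q^{-1}+O(q)$.
\end{lem}

\begin{proof}
For $N=40$ take $x=\eta_2\eta_8^2\eta_{20}^3/(\eta_4^3\eta_{10}\eta_{40}^2)$ and $v=\eta_8^4\eta_{20}^2/(\eta_4^2\eta_{40}^4)$. Their divisors are $c_8+c_{20}-c_4-c_{40}$ and $4c_8-4c_{40}$. The functions $v+5x^4/v$ and $x^4+4x^2+1$ lie in $L(4c_4+4c_{40})$, and both are $q^{-4}+7-20q^2+61q^4+O(q^5)$. Hence they are equal, and we put $y=2v-x^4-4x^2-1$.

For $N=48$ take $x=\eta_4\eta_{16}^2\eta_{24}^3/(\eta_8^3\eta_{12}\eta_{48}^2)$ and $v=\eta_{16}^4\eta_{24}^2/(\eta_8^2\eta_{48}^4)$, with divisors $c_{16}+c_{24}-c_8-c_{48}$ and $4c_{16}-4c_{48}$. In the same way $v-3x^4/v=x^4+1=q^{-4}-3+14q^4+\cdots$, and we put $y=2v-x^4-1$.

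The divisors determine the first four cusps. The transformation law of $\eta$ gives $x(c_1)=1$ and $v(c_1)=5$, respectively $3$. The other cusps are obtained from $c_1$ using translation by $1/2$, respectively $1/4$, and the hyperelliptic involution, which sends $c_1$ to $c_{10}$, respectively $c_6$ \cite{Ogg}.
\end{proof}

\section{Curves with infinitely many quintic points}\label{positive}

In this section we find a degree $5$ function on every curve of Theorem \ref{main} whose $\Q$-gonality is less than $5$.

\begin{prop}\label{lowgenus}
Every intermediate curve of genus at most $4$ has a degree $5$ function.
\end{prop}

\begin{proof}
If $g\le2$, every divisor of degree $5$ is base point free. If $g=4$, then $K_X$ is very ample, so $K_X-P$ is base point free for a rational cusp $P$. If $g=3$, choose rational cusps $P,Q,R$ with $\ell(P+Q)=1$ and $R\ne P,Q$. We can take $P=Q$ unless $X$ is hyperelliptic, and in that case there are three cusps above $\infty$. Then $P+Q-R$ is not equivalent to a point, so $K_X+P+Q-R$ is base point free.
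\end{proof}

There are eleven intermediate curves of genus $5$ \cite{JK,Orlic}. One of them is $X_{\{\pm1,\pm15\}}(32)$. The others are unramified double covers of a genus $3$ curve $Y$:
\begin{center}
\begin{tabular}{|c|cccccccccc|}\hline
$N$&30&33&34&35&39&40&41&45&48&64\\
conductor of $\chi$&5&33&17&5&13&5&41&5&12&8\\\hline
\end{tabular}
\end{center}

\begin{lem}\label{genus5lemma}
Suppose that one of these ten curves $X$ has no degree $5$ function.
\begin{enumerate}
\item For every effective rational divisor $D_3$ of degree $3$ there is a rational point $R$ such that $T=D_3+R$ moves in a base point free pencil. Moreover, $\sigma T\sim T$ or $\pi_*T\sim K_Y$.
\item If $p\in Y(\Q)$ and $\ell(K_Y-\infty-2p)=0$, then a nonzero anti-invariant differential vanishes on $\pi^*(\infty+p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $X$ has $\C$-gonality $4$. So the degree $5$ pencil $|K_X-D_3|$ has exactly one base point $R$, and $\ell(T)=2$ by Riemann--Roch. Let $s_0,s_1$ be a basis of $H^0(T)$. If $\sigma T\not\sim T$, the four products $s_i\cdot\sigma^*s_j$ are independent by the pencil trick. Their symmetric combinations descend to $Y$ and give $\ell(\pi_*T)\ge3$, so $\pi_*T\sim K_Y$.

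For (2), take $D_3=P+\pi^*p$ with $P$ above $\infty$. The hypothesis excludes $\pi_*T\sim K_Y$. Thus $T$ and $\sigma T$ belong to one base point free pencil. They meet, so they coincide, and $T=\pi^*(\infty+p)$. The space $H^0(K_X-T)$ has dimension $2$, while its invariant part has dimension $\ell(K_Y-\infty-p)\le1$.
\end{proof}

\begin{prop}\label{genus5}
Every intermediate curve of genus $5$ has a degree $5$ function.
\end{prop}

\begin{proof}
We have $X_{\{\pm1,\pm(2n+1)\}}(4n)\cong X_1(2,2n)$ over $\Q$ (see \cite[proof of Theorem 3.1]{cubic}). The curve $X_1(2,2n)$ has infinitely many quintic points exactly when $n\le8$ \cite{DS}. With Theorems \ref{belov} and \ref{rank}, this settles $N=32$.

For the other ten curves we contradict Lemma \ref{genus5lemma}. The anti-invariant differentials form the two-dimensional space $S_2(N,\chi)$. A weight $2$ newform with nontrivial character differs from its complex conjugate, so oldforms would contribute at least $4$ to the dimension. Hence $S_2(N,\chi)$ is spanned by two newforms $f=\sum a_nq^n$ and $\bar f$ with coefficients in an imaginary quadratic field. Up to scalars, $f-\bar f$ is the only anti-invariant differential that vanishes above $\infty$.

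Let $(N,r)\in\{(30,5),(33,3),(34,17),(35,5),(39,13),(40,5),(48,3)\}$ and $p=w_r(\infty)$. The prime $r$ divides $N$ exactly once and divides the conductor of $\chi$. Hence $|a_r|^2=r$, and so $a_r\ne\bar a_r$. By \cite[Theorem 2.1]{AL}, the first coefficient of $f|W_r$ is $\gamma/a_r$, where $\gamma\ne0$ is the same for $f$ and $\bar f$. Therefore the differential $f-\bar f$ does not vanish above $p$. It remains to check that $\ell(K_Y-\infty-2p)=0$.

For $N\ne34$ the curve $Y$ is hyperelliptic, and we need that its hyperelliptic involution sends $\infty$ neither to $\infty$ nor to $p$. This involution is $w_{15},w_{11},w_{35},w_{39}$ for $N=30,33,35,39$ \cite{Ogg}, and it sends $\infty$ to $c_4$ and $c_8$ for $N=40$ and $48$. So the condition holds. For $N=34$ the curve $Y$ is not hyperelliptic. The differential vanishing on $\infty+p$ is unique up to scalars, so it is an eigenvector of $w_{17}$. If it vanished doubly at $p$, it would do so at $\infty$, giving a cusp form $O(q^3)$. But the eigenspaces of $w_{17}$ are the old and the new subspace, and neither contains a nonzero form $O(q^3)$.

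For $N=45$ take $p=\infty$. The curve $Y$ is not hyperelliptic and $\eta_3\eta_9\eta_{15}\eta_{45}=q^3+\cdots$ is a cusp form, so $\ell(K_Y-3\infty)=0$. Since $a_2=\sqrt{-5}$ \cite{LMFDB}, the differential $f-\bar f$ has only simple zeros above $\infty$.

For $N=64$ take $p=c_1$. The curve $Y$ is not hyperelliptic, and the rational newforms of levels $64$ and $32$ differ by $4q^5+\cdots$. Thus $K_Y\sim4\infty$, and applying $w_{64}$ gives $K_Y\sim4p$. Hence $\ell(K_Y-\infty-2p)=0$. The form $f-\bar f$ is a multiple of $\eta_8^3\eta_{32}^2/\eta_{16}=q^3+\cdots\in S_2(64,\chi)$. This form has order $1$ at $c_1$, so the differential does not vanish there.

For $N=41$ apply Lemma \ref{genus5lemma}(1) to $3P$, with $P$ above $\infty$. The hyperelliptic involution $w_{41}$ does not fix $\infty$, so $\pi_*T\not\sim K_Y$. Hence $T$ and $\sigma T$ are distinct members of a base point free pencil, and are disjoint. By \cite{Mazur78} we have $X(\Q)=\{P,\sigma P\}$, so $T=4P$. However, $S_2(\Gamma_0(41))$ contains forms beginning with $q$, $q^2$ and $q^3-2q^4$, and $f-\bar f$ is a multiple of $q^3+O(q^5)$ \cite{LMFDB}. So there are differentials of orders $0,1,2,3$ at $P$, and $\ell(4P)=1$, a contradiction.
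\end{proof}

\begin{prop}\label{forty}
The curve $X_{\{\pm1,\pm7,\pm9,\pm17\}}(40)$ has a degree $5$ function.
\end{prop}

\begin{proof}
Put
\[e=\frac{\eta_1\eta_5\eta_{40}^2}{\eta_2\eta_{20}^3},\qquad\rho=\frac{y+x^4+4x^3-1}{x(x^2-1)}.\]
The function $e$ has character $\chi=\left(\frac2\cdot\right)$, so $e\in\Q(X)$. On $Y$ we have
\[\dv(e^2)=2(c_1+c_5+c_{40})-c_2-c_4-c_{10}-3c_{20}.\]
The identity $(x^4+4x^3-1)^2-y^2=8x^2(x+1)^2(x-1)(x^2+1)$ gives
\[\dv\rho=c_2+c_{20}+Q-c_1-c_5-c_8-c_{40},\]
where $Q$ is the quadratic point $(i,4i)$. Thus $\dv(e^2\rho^2)=c_2+2Q-c_4-2c_8-c_{10}-c_{20}$. So $e^2\rho^2$ has degree $5$ on $Y$, and $e\rho$ has degree $5$ on $X$.
\end{proof}

\section{Tetragonal curves without a degree 5 function}\label{negative}

We now treat the other eight curves in the table of Theorem \ref{gonality}.

\begin{prop}\label{easy}
The tetragonal curves of genus $g\ge7$ and levels $35$, $36$ and $55$ have no degree $5$ function.
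\end{prop}

\begin{proof}
The curves of levels $35$ and $55$ are bielliptic \cite{JKS}. By the Castelnuovo--Severi inequality, a bielliptic curve with a degree $5$ function has genus at most $6$. The curve of level $36$ is $X_1(2,18)$, which has only finitely many quintic points \cite{DS}.
\end{proof}

\subsection{Curves of bidegree $(4,4)$}

\begin{prop}\label{quadric}
The curve $X_\Delta(N)$ has no degree $5$ function if $(N,\Delta)$ is one of
\[(39,\{\pm1,\pm5,\pm8,\pm14\}),\quad(75,\langle-1,4\rangle),\quad(48,\{\pm1,\pm7,\pm17,\pm23\}).\]
\end{prop}

\begin{proof}
Here $N=3M$, and $\Delta$ is the preimage of a subgroup $\Delta'$ with $X_{\Delta'}(M)\cong\PP^1$. The degeneracy maps $\tau\mapsto\tau$ and $\tau\mapsto3\tau$ to $X_{\Delta'}(M)$ are rational of degree $4$. Since $j(\tau)$ and $j(3\tau)$ generate $\Q(X_0(3))$, they map $X$ birationally onto a curve $Z\subset\PP^1\times\PP^1$ of bidegree $(4,4)$ and arithmetic genus $9$. For $N=39,75$ the curve $Z$ is therefore smooth. For $N=48$ the cusps $1/4$ and $-1/12$ both map to $(1/4,-1/4)$, and their negatives both map to $(-1/4,1/4)$. The cusps $\pm1/4$ of $X_{\Delta'}(16)$ have field of definition $\Q(i)$. So $Z$ has two singular points, and neither lies on a rational fibre of a projection.

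Suppose that $X$ has a degree $5$ function. By Hilbert's irreducibility theorem, one of its fibres $D$ is a quintic point. Both coordinates of $D$ have degree $5$, because the projections have degree $4$. By \eqref{trick} and adjunction, the forms of bidegree $(1,2)$ that vanish on $D$ and at the singular points span a space of dimension at least $g-6$. The same holds for bidegree $(2,1)$.

Observe that if a $(1,2)$-curve over $\Q$ through $D$ is geometrically reducible, then it is the union of a rational fibre and an irreducible $(1,1)$-curve $\Gamma\supset D$. Indeed, its unique component of bidegree $(1,*)$ is defined over $\Q$, and $D$ does not lie on fewer than five fibres of a projection.

Let $g=9$. Two $(1,2)$-curves have intersection number $4<5$, so those through $D$ are reducible and $\Gamma$ exists. Every $(1,2)$-curve through $D$ contains $\Gamma$, since their intersection number is $3$. So the space has dimension $2$, a contradiction.

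Let $g=7$. We get a $(1,2)$-curve and a $(2,1)$-curve with seven common points. Their intersection number is $5$, so the first one is reducible. Then $\Gamma$ contains both singular points, and $8=\Gamma\cdot Z\ge5+2+2$, a contradiction.
\end{proof}

\subsection{The remaining curve of level $48$}

\begin{prop}\label{fortyeight}
The curve $X_{\{\pm1,\pm5,\pm19,\pm23\}}(48)$ has no degree $5$ function.
\end{prop}

\begin{proof}
The function $e=\eta_2\eta_4^2\eta_{12}\eta_{16}^3\eta_{24}^2/(\eta_6\eta_8^5\eta_{48}^3)$ has character $\chi=\left(\frac6\cdot\right)$, so it generates $\Q(X)$ over $\Q(Y)$. Since $y^2-(x^4-6x^2+1)^2=12(x^3-x)^2$, a comparison of divisors and leading coefficients gives
\[2e^2=(x^2+1)(y+x^4-6x^2+1).\]
Let $\theta=\sqrt{-3}$ and $k=\Q(\theta)$, and denote the conjugation of $k$ by a bar. Put
\[f=x^4-6x^2+1+2\theta(x^3-x),\qquad z=e+\theta(x^2+1)(x^3-x)/e.\]
Then $z^2=(x^2+1)f$ and $k(X)=k(x,z,\bar z)$. Over $k$, the map $x:X\to\PP^1$ is therefore Galois with group $\{1,\nu,\bar\nu,\sigma\}$, where $\nu$ fixes $z$ and negates $\bar z$. The quotient $C=X/\nu$ is the genus $2$ curve $z^2=(x^2+1)f$. The eight fixed points of $\nu$ lie above the roots of $\bar f$, and the fixed points of $\sigma$ lie above $x=\pm i$. Since $J(X)$ is isogenous to $J(Y)\times\operatorname{Res}_{k/\Q}J(C)$, the group $J(C)(k)$ is finite by Theorem \ref{rank}.

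Suppose that $X$ has a degree $5$ function, and apply Lemma \ref{bracket} to it with $V=\OO^2$. By part (1), $Z_\nu$ is the sum of $\Fix(\nu)$ and the pullback of a point $p\in C(k)$. Let $l=l_1x+l_0$, with coprime integral coefficients, be a linear form with root $x(p)\in\PP^1(k)$. The two sections in part (2) are then multiples of $\bar fl$ and $f\bar l$. So a nontrivial linear combination of these vanishes at $i$ and at $-i$. As $f(\pm i)=\bar f(\mp i)=4(2\mp i\theta)$, we obtain
\begin{equation}\label{det}
(2+i\theta)^2\,l(i)\,\bar l(-i)=(2-i\theta)^2\,l(-i)\,\bar l(i).
\end{equation}

Reduce modulo the prime $(7,\theta-2)$. The two squares become $8i$ and $-8i$, so $l_1\bar l_1+l_0\bar l_0\equiv0$. In other words, the reductions $\xi,\xi'\in\PP^1(\F_7)$ of $x(p)$ and of its conjugate satisfy $\xi'=-1/\xi$. At $x=1,-1,2,-2,3,-3$ the polynomial $(x^2+1)f$ takes the values $6,6,1,6,1,6$. Hence $\xi\in\{0,\infty,2,3\}$, and $\xi'\in\{0,\infty,-2,-3\}$ because $\bar f(x)=f(-x)$. Since $-1/2=3$ in $\F_7$, this forces $\xi\in\{0,\infty\}$.

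The four points of $C$ above $0$ and $\infty$ are defined over $k$, and reduction is injective on $J(C)(k)$. So $p$ is one of them, and we may take $l=\bar l\in\{x,1\}$. This contradicts \eqref{det}.
\end{proof}

\subsection{The remaining curve of level $40$}

Let $X=X_{\{\pm1,\pm3,\pm9,\pm13\}}(40)$. The function $e=\eta_1^2\eta_4\eta_{20}^2/(\eta_2^2\eta_{10}\eta_{40}^2)$ has character $\chi=\left(\frac{10}\cdot\right)$, and
\[\dv(e^2)=4c_1-4c_{40}+c_4+c_{20}-c_2-c_{10}.\]
So $\pi$ is branched over $B=c_2+c_4+c_{10}+c_{20}$. Let $R=r_2+r_4+r_{10}+r_{20}$ be the ramification divisor, and let $G=\pi^*(c_4+c_{40})$ be the polar divisor of $x$. Put $M=G+R\sim K_X-G$, so that $\ell(M)=4$. We write
\begin{gather*}
\kappa=x^3+2x^2-3x+2,\qquad\kappa^*=2x^3+3x^2+2x-1,\\
\alpha=-5x^5+6x^4-10x^3+14x^2-5x-4,\\
a=\frac{y+x^4-16x^2+20x-9}{2(x-1)e},\qquad b=\frac{y-x^4+x^3+x+1}{xa}.
\end{gather*}

\begin{lem}\label{equations}
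The functions $1,x,a,b$ form a basis of $L(M)$. As sections of $\OO(M)$, the function $a$ vanishes at $r_2$ and at no other point of $R$, and $b$ does not vanish at $r_2$. Moreover,
\begin{align}
2x(x-1)a^2&=\alpha+(5x-4)y,\label{asq}\\
2(x-1)a^2-(5x-4)ab+3\kappa&=0,\label{E1}\\
10(x+1)b^2-(4x+5)ab-3\kappa^*&=0.\label{E2}
\end{align}
The map $(1:x:a:b)$ embeds $X\setminus R$ in $\PP^3$. The independence, vanishing and embedding statements remain true modulo $7$.
\end{lem}

\begin{proof}
Let $U$ be the degree $3$ divisor $\kappa=0$, $y=9x^2-12x+5$ on $Y$. The numerators of $a$ and $b$ and the right-hand side of \eqref{asq} vanish on $U$. Their norms are given by
\begin{align*}
y^2-(x^4-16x^2+20x-9)^2&=40(x-1)^3\kappa,\\
y^2-(x^4-x^3-x-1)^2&=x\kappa\kappa^*,\\
(5x-4)^2y^2-\alpha^2&=20x(x^2-1)\kappa^2.
\end{align*}
Using Lemma \ref{models}, we find that $a^2$ and $(\alpha+(5x-4)y)/(2x(x-1))$ both have divisor
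\[c_2+2U-3c_4-c_{10}-c_{20}-2c_{40}\]
and leading term $q^{-2}$. This proves \eqref{asq}. Substituting $y=xab+x^4-x^3-x-1$ in it gives \eqref{E1}, and \eqref{E2} follows from \eqref{E1} and the second norm. The same formulas show that $a,b\in L(M)$ and give their behaviour on $R$. This implies independence, because $a$ and $b$ are anti-invariant.

Where $x$ is finite, $y$ is a polynomial in $x,a,b$, and $\pi$ is unramified outside $R$. The anti-invariant functions $a,b$ have no common zero there, since $\kappa$ and $\kappa^*$ are coprime. At the two points above $c_{40}$, the function $1/x$ is a local parameter and $a/x=\pm1$. So the map is an embedding outside $R$. These arguments also work modulo $7$, where the model of $Y$ is smooth and $\kappa,\kappa^*$ are irreducible and coprime.
\end{proof}

\begin{lem}\label{nolines}
There are no polynomials $a,b\in\F_7[x]$ of degree at most $1$ for which the left-hand sides of \eqref{E1} and \eqref{E2} are linearly dependent over $\F_7$.
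\end{lem}

\begin{proof}
Up to scalars, the two left-hand sides are
\begin{align*}
F_1&=(x-1)a^2+(x+2)ab+5x^3+3x^2+6x+3,\\
F_2&=(x+1)b^2+(x+3)ab+5x^3+4x^2+5x+1.
\end{align*}
Suppose that $F_1+\mu F_2=0$ with $\mu\in\PP^1(\F_7)$. For $\mu=0,\infty,2,5$, the part that is quadratic in $a,b$ has the factor $a$, $b$, $a+b$, $a-2b$, respectively. So the remaining cubic has a root in $\F_7$. But this cubic is a multiple of
\[\kappa,\qquad\kappa^*,\qquad x^3+4x^2+2x+5,\qquad2x^3+2x^2+3x+1,\]
respectively, and none of these has a root.

For $\mu=1$, putting $x=1$ gives $b(1)^2=5$. For $\mu=3$, putting $x=0$ gives $(a(0)-2b(0))^2=6$. For $\mu=4$ and $\mu=6$, put $x=i\in\F_{49}$, where $i^2=-1$. The quadratic part becomes $i-1$ times a square. So $(2+i)/(1-i)$, respectively $(3+i)/(1-i)$, is a square in $\F_{49}$. These elements have norms $6$ and $5$. All four cases are impossible, since $5$ and $6$ are not squares in $\F_7$.
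\end{proof}

\begin{prop}\label{fortyneg}
The curve $X_{\{\pm1,\pm3,\pm9,\pm13\}}(40)$ has no degree $5$ function.
\end{prop}

\begin{proof}
Let $D$ be a rational fibre of such a function. By \eqref{trick}, $D\sim M-T$ for an effective rational divisor $T$ of degree $3$. We prove first that $T$ is disjoint from $R$, and then that it meets $R$.

Suppose that $T$ meets $R$. The Atkin--Lehner involutions lift to automorphisms of $X$ over $k=\Q(\zeta_{40})$. These preserve the class of $M$ and permute the points of $R$ transitively. Working over $k$, we may thus assume that $r_2\le T$. By \eqref{asq}, the base point free net $L(M-r_2)=\langle1,x,a\rangle$ maps $X$ birationally onto the plane septic
\[x(x-1)a^4-\alpha a^2-5(x+1)\kappa^2=0.\]
The pencil $|M-T|$ is cut out by the lines through a $k$-rational double point. The septic has a triple point at $(0:0:1)$. It is also singular at the three points $a=\kappa=0$ and at the two points $x=4/5$, $a=\pm3\sqrt{29}/5$. Since $15-3-3-2=7=g$, there are no other singular points. None of the five double points is defined over $k$, because $[k:\Q]=16$ and $29$ is unramified in $k$. So $T$ is disjoint from $R$.

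Now denote reduction modulo $7$ by a bar. A two-dimensional subspace $\Lambda$ of $\langle1,x,a,b\rangle_{\F_7}$ vanishes on $\overline T$. If $\Lambda\cap\langle1,x\rangle=0$, then $\Lambda$ defines a line $a=a(x)$, $b=b(x)$ in $\PP^3$. This line misses the image of $\overline R$, so by Lemma \ref{equations} it contains $\overline T$ as a subscheme of length $3$. The cubics \eqref{E1} and \eqref{E2} vanish on this subscheme, so their restrictions to the line are dependent. This contradicts Lemma \ref{nolines}.

It follows that $\overline T\le\overline R+\pi^*h$, where $h$ is the fibre of $x:\overline Y\to\PP^1$ over a point of $\PP^1(\F_7)$. The equation of $Y$ gives $y^2=6$ for $x=\pm2$ and $y^2=5$ for $x=\pm3$. So $Y(\F_7)$ consists of the eight cusps. Hence $h$ is either a place of degree $2$ or the reduction of $c+\iota c$, where $c\in B$ and $\iota$ is the hyperelliptic involution.

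Suppose that $h$ is of the second kind and that $\overline T$ contains both points above $\iota c$. Then $\overline T$ is the reduction of $r+\pi^*(\iota c)$ for a point $r$ of $R$. Since $J(X)(\Q)$ is finite and $X$ has gonality $4$, we get $T=r+\pi^*(\iota c)$, which meets $R$.

In every other case, $\pi_*\overline T$ is equivalent to the reduction of a sum of three cusps $c+c'+c''$ with $c,c'\in B$. Since $J(Y)(\Q)$ is finite, $\pi_*T\sim c+c'+c''$. We have $c'\ne\iota c$ by Lemma \ref{models}, so $c$ or $c'$ is a base point of this linear system. Again $T$ meets $R$.
\end{proof}

\section{Translates of positive rank abelian varieties}\label{translates}

In this section we deal with the second alternative of Theorem \ref{belov}. Recall from \cite[Section 4]{DO} that the elliptic factors of $J(X)$ over $\Q$ come from newforms with trivial character. In particular, they occur in $J(X)$ and $J(Y)$ with the same multiplicity.

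\subsection{Curves with infinitely many quartic points}

Galarraga \cite{Gal} described the effective translates of an elliptic curve on a double cover of it. The curves below are covers of degree $4$, for which we use a different argument.

\begin{prop}\label{index2}
If $N\in\{53,61,65,89,101\}$ and $\Delta$ has index $2$, then $X$ has only finitely many quintic points.
\end{prop}

\begin{proof}
The genus of $Y$ is $4,4,5,7,8$, respectively. The curve $E=Y/w_N$ is elliptic, and it is the only simple factor of $J(Y)$ of positive rank \cite{LMFDB}. Over $\overline\Q$, the map $\varphi:X\to E$ is Galois with group $\{1,\sigma,w,w'\}$, where the involutions $w,w'$ are the lifts of $w_N$.

Suppose that there are infinitely many quintic points. By Theorem \ref{gonality} there is no degree $5$ function. So Theorem \ref{belov} provides $D$ and $A$, with $\ell(D)=1$. We may assume that $A$ is simple.

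Suppose first that $\pi_*A=0$. Then $\dim|\pi_*D|\ge\dim A\ge2$. As $\pi_*D$ is a quintic point, this system is base point free, so $Y$ is birational to a plane quintic. This is impossible in genus $7$ and $8$. In genus $5$ it would make the bielliptic curve $Y$ trigonal, contrary to the Castelnuovo--Severi inequality. For $N=53,61$, the space $S_2(N,\chi)$ is spanned by one Galois orbit of four newforms \cite{LMFDB}. Then $\dim A=4$, while $\dim|\pi_*D|\le2$. Hence $\pi_*A\ne0$, and so $A=\varphi^*\Pic^0(E)$.

The bundle $W=\varphi_*\OO(D)$ has rank $4$ and degree $6-g<0$. It satisfies $h^0(W)=1$ and $h^0(W\otimes L)\ge1$ for all $L\in\Pic^0(E)$. Let $V\subset W$ be the positive slope part of its Harder--Narasimhan filtration. On an elliptic curve, a semistable bundle of degree $d>0$ has $h^0=d$, and a general twist of a semistable bundle of degree $d\le0$ has no sections \cite{Atiyah}. Hence $\deg V=1$ and $H^0(V)=H^0(W)$.

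The image of $\varphi^*V\to\OO(D)$ is therefore $\OO(D')$ for a rational divisor $0\le D'\le D$. If $D'=0$, then $h^0(\varphi^*L)\ge h^0(V\otimes L)=1$ for all $L$, which is absurd. So $D'=D$ and the map is surjective. Since $\deg D\ne4$, the rank of $V$ is not $1$. If it were $3$, then $W/V$ would be a line bundle of degree $5-g$. By duality, the map $W\to W/V$ would give a nonzero section of $\OO(K_X-D)\otimes\varphi^*(W/V)$, which has degree $13-2g<0$. Thus $V$ has rank $2$.

By Lemma \ref{bracket}(1), each of $w$ and $w'$ has at most $6$ fixed points. By Riemann--Hurwitz they have $4g(Y)-4$ fixed points in total. This excludes $N=65,89,101$. For $N=53,61$ it gives $Z_w=\Fix(w)$ and $Z_{w'}=\Fix(w')$.

Let $B$ and $B'$ be the images of these two sets in $E$. Each consists of three points, and $B\sim B'$ by Lemma \ref{bracket}(2). Their common class is rational, since the Galois group permutes $w$ and $w'$. Write $\Q(Y)=\Q(E)(\sqrt v)$, so that $\dv v=B+B'-2B''$ for a rational divisor $B''$. Then $[B-B'']\in E(\Q)[2]$, and this group is trivial for both levels. So over $\overline\Q$, the function $v$ is a square times a function $\lambda$ with divisor $B-B'$. Now $\sqrt\lambda$ has degree $3$ on $Y$, and the class of its fibres is Galois-stable. Since $Y(\Q)\ne\emptyset$, the curve $Y$ is trigonal over $\Q$. But $X_0(53)$ and $X_0(61)$ have only finitely many cubic points \cite{Jeon}.
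\end{proof}

\subsection{Curves of minimum density degree $5$}

For an elliptic curve $E$, the addition map identifies $\Sym^2E$ with $\PP(V)$, where $V$ is a bundle on $E$ of rank $2$ and degree $1$. Let $\Theta$ be the class of $\OO(1)$ and $F$ the class of a fibre.

\begin{thm}[{\cite[Section 5 and Proposition 6.3]{KV}}]\label{kv}
Let $C/\Q$ be a curve of genus at least $9$ with $\min\delta(C)=5$. Then $C$ has a degree $5$ morphism over $\Q$ to $\PP^1$ or to a positive rank elliptic curve, or it is a Debarre--Fahlaoui curve. The latter means that $C$ is birational to a curve of numerical class $(5+m)\Theta-mF$ on $\Sym^2E$, where $1\le m\le5$ and $E/\Q$ has positive rank.
\end{thm}

\begin{prop}\label{penta}
No intermediate curve has a rational morphism of degree $5$ to a positive rank elliptic curve.
\end{prop}

\begin{proof}
Let $\varphi:X\to E$ be such a morphism. Then $N\notin S$, so $g(Y)\ge2$. The group $H=(\Z/N\Z)^\times/\Delta$ fixes the differentials pulled back from $E$. Hence $\varphi\circ h=\varphi+t(h)$ for a homomorphism $t:H\to E(\Q)$. If $\ker t\ne1$, then $X/\ker t\cong E$ because $5$ is prime. This is impossible, as $X/\ker t$ covers $Y$. So $\varphi$ induces a degree $5$ morphism $Y\to E/t(H)$. By \cite[Theorem 3.2]{DHJO}, no curve $X_0(N)$ has a rational morphism of degree $5$ to a positive rank elliptic curve.
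\end{proof}

\begin{prop}\label{min5}
If $N\notin S$, then $\min\delta(X)\ne5$.
\end{prop}

\begin{proof}
We must exclude one curve from this statement, namely the curve of level $125$ and $\Q$-gonality $5$. That is, we prove the proposition for curves $X$ without a degree $5$ function, and we use it only for these. Suppose that $\min\delta(X)=5$.

If $g\le11$, then $g(Y)\le6$, so
\[N\in\{37,43,53,57,58,61,63,65,67,73,79,121\}.\]
Apply Riemann--Hurwitz, noting that the curves of level $58$, index $2$ and of level $61$, index $3$ are branched at two elliptic points and have genus $12$. After removing the curves of Theorem \ref{quartic}, five curves with $g\le11$ remain:
\begin{center}
\begin{tabular}{|c|ccccc|}\hline
$N$&37&43&57&63&73\\
index of $\Delta$&6&3&2&2&2\\
$g$&10&9&9&9&9\\\hline
\end{tabular}
\end{center}
In particular, $g\ge9$ in every case. By Theorem \ref{kv} and Proposition \ref{penta}, $X$ is a Debarre--Fahlaoui curve. The canonical class of $\Sym^2E$ is $F-2\Theta$, so adjunction gives $g\le11-m(m-1)/2$. Thus $X$ is in the table, $m\le2$, and the projection $\varphi:X\to E$ has degree $5+m\in\{6,7\}$.

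No elliptic curve of conductor dividing $63$ or $73$ has positive rank. For $N=37,43,57$ there is one isogeny class of positive rank, and it has conductor $N$ and modular degree $2,2,4$, respectively \cite{LMFDB}. By \cite[Corollary 4.10]{DO}, $\varphi$ factors through the composition of $\pi$ with the strong Weil parametrization. So $\deg\varphi$ is divisible by $12,6,8$, respectively. This leaves $N=43$, with $\varphi$ the quotient map $X\to Y/w_{43}$.

This map is geometrically Galois with group $S_3$. Let $\sigma$ be a diamond automorphism of order $3$, and let $\nu_j=\sigma^j\nu_0$, for $j\in\Z/3\Z$, be the lifts of $w_{43}$. By Riemann--Hurwitz, $\sigma$ has two fixed points $P_1,P_2$, and each $R_j=\Fix(\nu_j)$ has degree $4$. The map $X\to\PP(V)$ gives a surjection $\varphi^*V\to\OO(D)$ with $\deg D=5$. By Lemma \ref{bracket}(1),
\[R_j=Z_{\nu_j}\sim D+\nu_jD-\varphi^*\det V.\]
Put $t_j=[R_j-R_{j+1}]=[\nu_jD-\nu_{j+1}D]$. Since $\sigma R_j=R_{j-1}$, the first expression gives $\sigma t_j=t_{j-1}$. The second gives $\sigma t_j=t_{j+1}$. So all the $t_j$ equal one $\sigma$-invariant class $t$, and $3t=0$. We have $t\ne0$ because $X$ has $\C$-gonality greater than $4$. The class $t$ is rational, because the Galois group fixes $\sigma$ and hence permutes the $R_j$ cyclically.

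By Hilbert's Theorem 90, $t$ is represented by a $\sigma$-invariant divisor, that is, by a pullback plus a multiple of $P_1-P_2$. The divisor of a Kummer generator of $\overline\Q(X)/\overline\Q(Y)$ shows that $P_1-P_2$ is itself equivalent to a pullback. So $t\in\pi^*J(Y)$. As $\pi$ is totally ramified at $P_1$, the map $\pi^*$ is injective. Therefore $J_0(43)(\Q)$ has a point of order $3$. But its torsion subgroup has order $7$ \cite{Mazur77}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curves in (3) have a degree $5$ function by Propositions \ref{lowgenus}, \ref{genus5} and \ref{forty} and by the list of curves of $\Q$-gonality $5$ in Theorem \ref{gonality}. By the same theorem, every other intermediate curve either has $\Q$-gonality at least $6$ or is one of the eight curves treated in Propositions \ref{easy}, \ref{quadric}, \ref{fortyeight} and \ref{fortyneg}. So (2) and (3) are equivalent, and (2) implies (1) by Theorem \ref{belov}.

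Finally, suppose that $X$ has infinitely many quintic points but no degree $5$ function. Then $N\notin S$ by Theorems \ref{belov} and \ref{rank}, and the case of Proposition \ref{min5} proved above shows that $\min\delta(X)\le4$. Also $g\ge7$, and all levels in the table of Theorem \ref{gonality} lie in $S$, so the $\Q$-gonality of $X$ is greater than $4$. By Theorem \ref{quartic}, $X$ is one of the curves of Proposition \ref{index2}, which is a contradiction.
\end{proof}

\end{document}
```

**Correction to the statement of Proposition 5.4.** It should read: "If $N\notin S$ and $X$ has no degree $5$ function, then $\min\delta(X)\neq5$." The added hypothesis excludes the index $2$ curve of level $125$. This is the statement that is proved there and used in Section 6.
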